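\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}

\newcounter{Par}[section]
\renewcommand{\thePar}{\thesection.\arabic{Par}}
\newcommand{\Par}{\vskip 12pt\noindent\refstepcounter{Par}\textbf{\thePar}\hskip 10pt}
\newcounter{Sub}[Par]
\renewcommand{\theSub}{\thePar.\arabic{Sub}}
\newcommand{\Sub}{\vskip 10pt\noindent\refstepcounter{Sub}\textbf{\theSub}\hskip 10pt}
\newcommand{\Head}[1]{\vskip 8pt\noindent{\bf #1}\ \ }
\newcommand{\Pf}{\vskip 5pt\noindent{\bf Proof}.\ }
\newcommand{\Qed}{\hfill$\Box$}

\newcommand{\mc}{\mathcal}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cok}{\mathrm{Cok}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\sRC}{\underline{\mathcal{RC}}}
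\newcommand{\rL}{\mathrm{L}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title{\bf Repetitive equivalences and a square root of the suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Wei, a good Wakamatsu-tilting bimodule $_ST_R$ makes the repetitive algebras $\widehat R$ and $\widehat S$ stably equivalent. We give a short proof: by pasting three pushout squares, we show that Wakamatsu's functor applied twice is the suspension.
\end{abstract}

\section{\large Introduction}

Since the work of Brenner and Butler \cite{BB} and of Happel and Ringel \cite{HR}, tilting modules have been a standard means of comparing two artin algebras. They also relate the selfinjective algebras built from the two algebras. For a classical tilting module, Tachikawa and Wakamatsu \cite{TW} constructed a stable equivalence between the trivial extensions, and Wakamatsu \cite{Wk0} did the same for the repetitive algebras. Rickard \cite{Ric} then showed that the trivial extensions of any two derived equivalent algebras are stably equivalent.

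Wakamatsu \cite{Wk1} extended the notion of a tilting module by allowing infinite projective dimension. Derived equivalences are then no longer available. Nevertheless, under suitable approximation hypotheses, he still obtained a stable equivalence of trivial extensions \cite[Theorem 1.5]{Wk2}. Wei \cite{Wei} expressed such hypotheses through cotorsion pairs, called the resulting modules good Wakamatsu-tilting modules, and proved the corresponding theorem for repetitive algebras. Following him, we call the stable module category $\sRC(R)$ of the repetitive algebra $\widehat R$ the repetitive category of $R$.

Our aim is to give a simpler proof of the main theorem of \cite{Wei}.

\Head{Main Theorem}{\it Let $T$ be a good Wakamatsu-tilting module over an artin algebra $R$, and put $S=\End(T_R)$. Let $(\mc B,\mc A)$ in $\md R$ and $(\mc G,\mc K)$ in $\md S$ be complete hereditary cotorsion pairs between which $_ST_R$ and $_RDT_S$ represent a counter equivalence. Then there is an equivalence $\bF_T:\sRC(R)\to\sRC(S)$ whose restriction to $\mc A$ is isomorphic to the equivalence $\Hom_R(T,-):\mc A\to\mc G$.}
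\vskip 8pt

The functor $\bF_T$ is not new. It is the cokernel functor of \cite{TW,Wk2}, in the graded form used in \cite{Wei}. What changes is the reason why it is invertible. The proof in \cite[4.2--4.4]{Wei}, which is modelled on \cite{Wk2}, builds a second functor from kernels and precovers. It then compares each composite with the identity, by adding a projective summand and verifying an explicit matrix of maps. We need neither the second construction nor these comparisons. The \emph{same} cokernel construction, applied to $DT$, gives a functor $\bF_{DT}$ in the opposite direction, and we prove
$$\bF_{DT}\bF_T\simeq\Sigma,\qquad \bF_T\bF_{DT}\simeq\Sigma,$$
where $\Sigma$ is the suspension. Both isomorphisms are read off from one diagram of three pushout squares. Since $\Sigma$ is invertible, so is $\bF_T$.

We are not aware of an earlier statement of these formulas. The closest argument known to us is due to Chen \cite{Ch}. He compares the singularity categories of trivial extensions by bimodules $X\otimes Y$ and $Y\otimes X$, and he also identifies both composites with a shift, up to a twist. His functors are exact tensor functors, whereas ours depend on approximations.

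The question whether $\bF_T$ preserves triangles was left open in \cite{Wei} and was settled by Chen and Wei \cite[Theorem 3.1 and Section 4]{CW}, who quote the equivalence itself from \cite{Wk2,Wei}. Our setting gives a short proof of their result too. It is not used for the main theorem.

\Head{Proposition}{\it The functor $\bF_T$ is a triangle equivalence.}
\vskip 8pt

Section 2 describes the modules over both repetitive algebras by means of a single functor $\sigma$. Section 3 translates the hypothesis on $T$ into properties of $\sigma$. The theorem and the proposition are proved in Section 4, and Section 5 contains two examples. Apart from elementary homological algebra, we use only the basic facts on repetitive algebras stated in \ref{happel}.

\Head{Conventions}Modules are finitely generated right modules unless a left action is indicated, and $D$ is the standard duality. Both maps and functors are composed from right to left, and elements of direct sums are columns. For maps, this is opposite to the convention of \cite{Wei}.

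\section{\large Wakamatsu-tilting bimodules and repetitive algebras}

\Par\label{wak}{\bf Wakamatsu-tilting bimodules}
\vskip 5pt

Let $T\in\md R$ and $S=\End(T_R)$. One calls $T$ {\it Wakamatsu-tilting} if the canonical map $R\to\Hom_S({_ST},{_ST})$ is bijective and $\Ext^n_R(T,T)=0=\Ext^n_S(T,T)$ for $n>0$. In this case adjunction gives $D(DT\otimes_ST)\simeq\Hom_S(T,T)\simeq R$ and $D(T\otimes_RDT)\simeq\Hom_R(T,T)=S$. Hence there are bimodule isomorphisms
$$DT\otimes_ST\simeq DR,\qquad T\otimes_RDT\simeq DS.$$

\Par{\bf Repetitive categories}

\Sub\label{happel}
The following facts can be found in \cite[I.2 and II.2]{Hp}. Let $\gr R$ be the abelian category of families $M=\{M_n\}_{n\in\mathbb Z}$ of $R$-modules, almost all zero, with degreewise maps. Put $(\nu M)_n=M_{n+1}\otimes_RDR$. The category $\RC(R)=\md\widehat R$ consists of the pairs $X=(X,d)$, where $X\in\gr R$ and $d:\nu X\to X$ satisfies $d\,\nu(d)=0$. Its morphisms are the maps commuting with $d$. Every $M\in\gr R$ gives an object
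$$\rL(M)=M\oplus\nu M,\qquad d=\begin{pmatrix}0&0\\1&0\end{pmatrix}:\nu M\oplus\nu^2M\to M\oplus\nu M.$$
The category $\RC(R)$ is Frobenius, and its projective-injective objects are, up to isomorphism, the $\rL(P)$ with $P$ projective in $\gr R$. So the stable category $\sRC(R)$ is triangulated. Its suspension $\Sigma$, which is an autoequivalence, sends $X$ to the cokernel of any monomorphism $X\to\rL(P)$. Placing a module in degree $0$ makes $\md R$ a full subcategory of $\sRC(R)$.

\Sub\label{sigma}{\it The functor $\sigma$}
\vskip 5pt

To treat the two algebras at once, put $\mc M=\gr R\times\gr S$. Define a functor $\sigma:\mc M\to\mc M$, interchanging the two factors, by
$$(\sigma M)_n=M_{n+1}\otimes_RDT\quad(M\in\gr R),\qquad
(\sigma M)_n=M_n\otimes_ST\quad(M\in\gr S).$$
It is right exact, so it preserves pushouts. By \ref{wak}, $\sigma^2\simeq\nu$ on each factor. We may therefore replace $\nu$ by $\sigma^2$ in \ref{happel}. Thus $\RC=\RC(R)\times\RC(S)$ is the category of pairs $(X,d)$ with $X\in\mc M$, $d:\sigma^2X\to X$ and $d\,\sigma^2(d)=0$, and $\rL(M)=M\oplus\sigma^2M$. We write $\sRC=\sRC(R)\times\sRC(S)$.

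If $X=(X,d)$ lies in $\RC$, then so do $\sigma X=(\sigma X,\sigma(d))$ and $X^-=(X,-d)$. Multiplication by $(-1)^n$ in degree $n$ is a natural isomorphism $X^-\simeq X$. For maps $\alpha:X\to M$ and $\beta:X\to\sigma^2M$ in $\mc M$, the definition of $\rL(M)$ shows that
\begin{equation}\label{crit}
\binom{-\alpha}{\beta}:X^-\to\rL(M)\ \text{ is in }\RC
\iff \alpha d=0\ \text{ and }\ \beta d=\sigma^2(\alpha).
\end{equation}

\section{\large Cotorsion pairs and the functor $\sigma$}

\Par\label{good}{\bf Good Wakamatsu-tilting modules}
\vskip 5pt

A {\it cotorsion pair} $(\mc B,\mc A)$ in $\md R$ consists of subcategories with $\mc B=\Ker\,\Ext^1_R(-,\mc A)$ and $\mc A=\Ker\,\Ext^1_R(\mc B,-)$. Both are closed under extensions and direct summands, $\mc B$ contains the projective modules, and $\mc A$ contains the injective modules. The pair is {\it hereditary} if $\mc B$ is closed under kernels of epimorphisms. It is {\it complete} if each module $M$ admits exact sequences $0\to M\to A\to B\to0$ and $0\to A'\to B'\to M\to0$ with $A,A'\in\mc A$ and $B,B'\in\mc B$.

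A Wakamatsu-tilting module $T$ is {\it good} \cite[3.2.1]{Wei} if there are complete hereditary cotorsion pairs $(\mc B,\mc A)$ in $\md R$ and $(\mc G,\mc K)$ in $\md S$ such that the tensor and Hom functors restrict to equivalences
$$-\otimes_ST:\ \mc G\rightleftarrows\mc A\ :\Hom_R(T,-),\qquad
-\otimes_RDT:\ \mc B\rightleftarrows\mc K\ :\Hom_S(DT,-).$$
This is what is meant by saying that $T$ and $DT$ {\it represent a counter equivalence} between the pairs. We fix such data from now on.

\Par\label{basic}{\bf Special preenvelopes}
\vskip 5pt

Let $\mc C\subseteq\mc M$ consist of the objects whose $R$-components lie in $\mc B$ and whose $S$-components lie in $\mc G$. Up to isomorphism, $\sigma\mc C$ then consists of the objects with components in $\mc A$ and $\mc K$. By a {\it special preenvelope} of $M\in\mc M$ we mean an object $C\in\mc C$ together with a monomorphism $u:M\to\sigma C$ such that $\Cok\,u\in\mc C$.

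By \ref{good}, every object has a special preenvelope, and $\Ext^1_{\mc M}(\mc C,\sigma\mc C)=0$. Moreover, $\mc C$ contains the projective objects and is closed under extensions and kernels of epimorphisms. We need four further properties; compare \cite[3.2.2]{Wei}.

\Head{Lemma}{\it Let $M\in\mc M$ and $C,C'\in\mc C$.

{\rm(a)} The map $\sigma:\Hom(M,C)\to\Hom(\sigma M,\sigma C)$ is bijective.

{\rm(b)} If $u:M\to\sigma C$ is a special preenvelope, then every map $M\to\sigma C'$ equals $\sigma(g)u$ for some $g:C\to C'$.

{\rm(c)} The functor $\sigma$ preserves short exact sequences whose last term is in $\mc C$.

{\rm(d)} If $P$ is projective, then $\sigma P\in\mc C$. If $M\in\mc C$ and $M\to\sigma C$ is a special preenvelope, then $C$ is projective.}

\Pf (a) The two adjunctions in \ref{good} restrict to equivalences, so their units are invertible on $\mc G$ and $\mc B$. Under adjunction, the map in question is composition with the unit at $C$.

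(b) The map extends along $u$ because $\Ext^1(\Cok\,u,\sigma C')=0$. Now apply (a).

(c) We have $T\simeq S\otimes_ST\in\mc A$ and $DT\simeq R\otimes_RDT\in\mc K$. So, for $B\in\mc B$ and $G\in\mc G$,
$$D\Tor_1^R(B,DT)\simeq\Ext^1_R(B,T)=0,\qquad D\Tor_1^S(G,T)\simeq\Ext^1_S(G,DT)=0.$$

(d) The first claim holds because $DT\simeq\Hom_R(T,DR)\in\mc G$ and $T\simeq\Hom_S(DT,DS)\in\mc B$. In the second, $\sigma C$ is an extension of objects of $\mc C$, so it lies in $\mc C$. Take an epimorphism $\pi:P\to C$ with $P$ projective. Then $\Ker\,\pi\in\mc C$, and $0\to\sigma(\Ker\,\pi)\to\sigma P\to\sigma C\to0$ is exact by (c). It splits since $\Ext^1(\mc C,\sigma\mc C)=0$. By (a), $\pi$ splits too.\Qed

\vskip 5pt
We refer to (a) as {\it cancellation}: a map into an object of $\mc C$ can be defined, and two such maps can be compared, after applying $\sigma$.

\section{\large The proofs of the theorem and the proposition}

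In \ref{functor} we attach to each $X\in\RC$ a pushout, formed from a special preenvelope of $X$. This gives a functor $\bF:\sRC\to\sRC$, whose two components are $\bF_T$ and $\bF_{DT}$. In \ref{square} we show that $\bF^2\simeq\Sigma$. The theorem follows in \ref{end}, and the proposition is proved in \ref{triangle}.

\Par\label{functor}{\bf The functor $\bF$}
\vskip 5pt

This subsection gives, in our notation, the construction of \cite[Section 1]{Wk2} and \cite[4.1]{Wei}.

\Sub{\it The pushout $\rV(E)$}
\vskip 5pt

Let $\mc E$ be the additive category of pairs $E=(X,u)$, where $X\in\RC$ and $u:X\to\sigma C$ is a special preenvelope in $\mc M$. A morphism $(f,g):E\to E'$ consists of $f:X\to X'$ in $\RC$ and $g:C\to C'$ in $\mc M$ with $\sigma(g)u=u'f$. By Lemma \ref{basic}(b), every $f$ extends to such a morphism.

Given $E$, use cancellation to define $\theta:\sigma X\to C$ by
$$\sigma(\theta)=ud.$$
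Then $\theta\,\sigma(d)=0$, since its image under $\sigma$ is $ud\,\sigma^2(d)=0$. Also $\sigma(u)\sigma(d)=\sigma^2(\theta)$. By (\ref{crit}) we can therefore form, in $\RC$, the object
$$Y=\rV(E)=\Cok\left(\binom{-\theta}{\sigma(u)}:(\sigma X)^-\longrightarrow\rL(C)\right).$$
Let $(i,k):C\oplus\sigma^2C\to Y$ be the projection. The square below is a pushout in $\mc M$, and the equality beside it holds because $(i,k)$ is a morphism in $\RC$:
\begin{equation}\label{push}
\vcenter{\xymatrix{
\sigma X\ar[r]^{\sigma(u)}\ar[d]_{\theta}&\sigma^2C\ar[d]^{k}\\
C\ar[r]^{i}&Y}}
\qquad\qquad d_Y\,\sigma^2(i)=k.
\end{equation}
A morphism $(f,g)$ satisfies $g\theta=\theta'\sigma(f)$, by cancellation from $\sigma(g)ud=u'fd=u'd'\sigma^2(f)$. Hence $\rL(g)$ induces a map $\rV(f,g)$ of cokernels, and $\rV:\mc E\to\RC$ is an additive functor.

\Sub\label{stable}{\it Passing to the stable category}

\Head{Lemma}{\it If $f$ factors through a projective object of $\RC$, then so does $\rV(f,g)$.}

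\Pf {\it Step 1.} Suppose that $f=0$. For projective $P\in\mc M$, the pair $E_P=(0,\,0\to\sigma P)$ lies in $\mc E$ by Lemma \ref{basic}(d), and $\rV(E_P)=\rL(P)$. We show that $(0,g)$ factors through some $E_P$.

Let $p:\sigma C\to N$ be the cokernel of $u$, and let $v:N\to\sigma P$ be a special preenvelope. Then $P$ is projective by Lemma \ref{basic}(d). Since $\sigma(g)u=0$, the map $\sigma(g)$ factors through $p$. So $\sigma(g)=\sigma(g_2)vp$ for some $g_2:P\to C'$, by Lemma \ref{basic}(b). Writing $vp=\sigma(g_1)$, we see that $(0,g)$ is the composite of $(0,g_1):E\to E_P$ and $(0,g_2):E_P\to E'$.

{\it Step 2.} In general, let $f$ factor through $\rL(Q)$ with $Q$ projective. Take a special preenvelope $v:Q\to\sigma P$. By Lemma \ref{basic}(d), $P$ is projective and
$$v\oplus1:\ Q\oplus\sigma^2Q\longrightarrow\sigma(P\oplus\sigma Q)$$
is a special preenvelope of $\rL(Q)$. For $E_0=(\rL(Q),v\oplus1)$, the object $\rV(E_0)$ is the cokernel of a map $\sigma Q\oplus\sigma^3Q\to\rL(P)\oplus\rL(\sigma Q)$ whose second component is the isomorphism $(-1)\oplus1$. Hence $\rV(E_0)\simeq\rL(P)$ is projective. Now extend the two factors of $f$ to morphisms $E\to E_0\to E'$. Step 1 applies to the difference between their composite and $(f,g)$.\Qed

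\vskip 8pt
Choose a special preenvelope $u_X$ for each $X\in\RC$. By the lemma, the rules $\bF(X)=\rV(X,u_X)$ and $\bF(f)=\rV(f,g)$, with any extension $(f,g)$ of $f$, define an additive functor
$$\bF:\sRC\to\sRC.$$
For an arbitrary $E=(X,u)$, extend $1_X$ to morphisms in both directions between $E$ and $(X,u_X)$. By the lemma again, these give an isomorphism $\rV(E)\simeq\bF(X)$ in $\sRC$, natural in $E$. So $\bF$ may be computed with any special preenvelope. Like $\sigma$, it interchanges the two factors. We denote its components by $\bF_T:\sRC(R)\to\sRC(S)$ and $\bF_{DT}:\sRC(S)\to\sRC(R)$.

\Par\label{square}{\bf The isomorphism $\bF^2\simeq\Sigma$}
\vskip 5pt

Let $X\in\RC$, $u=u_X$ and $Y=\bF(X)$, with the notation of (\ref{push}).

\Sub{\it A special preenvelope of $Y$}
\vskip 5pt

Choose a special preenvelope $j:C\to\sigma P$. By Lemma \ref{basic}(d), $P$ is projective. Define $r:X\to P$ by $\sigma(r)=j\theta$, and form the pushout on the left:
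$$\xymatrix{
X\ar[r]^{r}\ar[d]_{u}&P\ar[d]^{a}\\
\sigma C\ar[r]^{b}&C_1}
\qquad\qquad
\xymatrix{
\sigma X\ar[r]^{\theta}\ar[d]_{\sigma(u)}&C\ar[r]^{j}\ar[d]_{i}\ar@{}[dr]|{(\ast)}&\sigma P\ar[d]^{\sigma(a)}\\
\sigma^2C\ar[r]^{k}&Y\ar[r]^{u_1}&\sigma C_1.}$$
The map $a$ is a monomorphism with cokernel $\Cok\,u$, so $C_1\in\mc C$. Applying $\sigma$ to this pushout gives the outer rectangle on the right. Its left square is the pushout (\ref{push}). So there is a unique $u_1$ with $u_1k=\sigma(b)$ making $(\ast)$ commute, and $(\ast)$ is a pushout as well. Hence $u_1$ is a monomorphism with cokernel $\Cok\,j\in\mc C$. That is, $u_1$ is a special preenvelope of $Y$.

\Sub{\it Computing $\bF(Y)$}
\vskip 5pt

Put $Z=\rV(Y,u_1)$, which is isomorphic to $\bF^2(X)$ in $\sRC$. Let $\theta_1,i_1,k_1$ be the maps in the square (\ref{push}) for $(Y,u_1)$. We have
$$\sigma(\theta_1\sigma(i))=u_1d_Y\,\sigma^2(i)=u_1k=\sigma(b),$$
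so $\theta_1\sigma(i)=b$ by cancellation. This gives a commutative diagram
$$\xymatrix@C=45pt{
X\ar[r]^{u}\ar[dd]_{r}&\sigma C\ar[r]^{\sigma(j)}\ar[d]_{\sigma(i)}&\sigma^2P\ar[d]^{\sigma^2(a)}\\
&\sigma Y\ar[r]^{\sigma(u_1)}\ar[d]_{\theta_1}&\sigma^2C_1\ar[d]^{k_1}\\
P\ar[r]^{a}&C_1\ar[r]^{i_1}&Z.}$$
All three cells are pushouts: the left one defines $C_1$, the upper right one is $\sigma$ applied to $(\ast)$, and the lower right one defines $Z$. Therefore the outer square is a pushout. Its top edge $w=\sigma(j)u$ is a monomorphism by Lemma \ref{basic}(c). So the sequence
\begin{equation}\label{key}
0\longrightarrow X^-\xrightarrow{\ \binom{-r}{w}\ }\rL(P)\xrightarrow{\ (i_1,k_1)\,\rL(a)\ }Z\longrightarrow0
\end{equation}
is exact in $\mc M$. Its second map is a composite of morphisms in $\RC$. Its first map is in $\RC$ by (\ref{crit}), since $\sigma(rd)=j\theta\,\sigma(d)=0$ gives $rd=0$, and $wd=\sigma(j)\sigma(\theta)=\sigma^2(r)$. As $\rL(P)$ is projective-injective, we obtain in $\sRC$
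$$\bF^2(X)\simeq Z\simeq\Sigma(X^-)\simeq\Sigma X.$$

\Sub{\it Naturality}
\vskip 5pt

Let $f:X\to X'$ be a morphism in $\RC$, and mark the data for $X'$ with primes. By Lemma \ref{basic}(b), choose $g:C\to C'$ and $h:P\to P'$ with $\sigma(g)u=u'f$ and $\sigma(h)j=j'g$. Then
$$hr=r'f\qquad\text{and}\qquad\sigma^2(h)w=w'f,$$
where the first equality follows by cancellation from $\sigma(h)j\theta=j'g\theta=j'\theta'\sigma(f)$. So $h$ and $\sigma(g)$ induce a map of pushouts $g_1:C_1\to C_1'$, with $g_1a=a'h$ and $g_1b=b'\sigma(g)$.

Put $f_1=\rV(f,g)$. Then $\sigma(g_1)u_1=u_1'f_1$, because both sides give $\sigma(a')j'g$ when composed with $i$, and $\sigma(b')\sigma^2(g)$ when composed with $k$. Thus $(f_1,g_1)$ is a morphism in $\mc E$, and $\bF^2(f)$ is represented by $\rV(f_1,g_1):Z\to Z'$. This map is induced by $\rL(g_1)$, and $\rL(g_1)\rL(a)=\rL(a')\rL(h)$. Hence $f$, $\rL(h)$ and $\rV(f_1,g_1)$ form a morphism between the sequences (\ref{key}) for $X$ and $X'$. This proves that $\bF^2\simeq\Sigma$ as functors.

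\Par\label{end}{\bf The end of the proof of the main theorem}
\vskip 5pt

Since $\bF^2\simeq\Sigma$ is an equivalence, $\bF$ has a left and a right quasi-inverse. So $\bF$ is an equivalence, and so is its component $\bF_T:\sRC(R)\to\sRC(S)$.

Let $A\in\mc A$ and $G=\Hom_R(T,A)\in\mc G$, both placed in degree $0$. The inverse of the counit is an isomorphism $u:A\to G\otimes_ST=\sigma G$, hence a special preenvelope, and it is natural in $A$. Here $d=0$, so $\theta=0$ and $\rV(A,u)=\rL(G)/\sigma^2G=G$. Thus $\bF_T|_{\mc A}\simeq\Hom_R(T,-)$.\Qed

\Par\label{triangle}{\bf The proof of the proposition}
\vskip 5pt

Let $\rU:\mc E\to\RC$ be the forgetful functor. It is full and surjective on objects, and $\bF\rU\simeq\rV$ as functors to $\sRC$. Call a morphism $(f,g):E'\to E$ a {\it surjection} if $f$ and $g$ are epimorphisms.

\vskip 5pt
{\it Step 1. A surjection has a kernel $E''$ in $\mc E$, and both $\rU$ and $\rV$ send $0\to E''\to E'\to E\to0$ to an exact sequence.}

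We have $\Ker\,g\in\mc C$, and $\sigma(\Ker\,g)=\Ker\,\sigma(g)$ by Lemma \ref{basic}(c). So $u'$ restricts to a monomorphism $u'':\Ker f\to\sigma(\Ker\,g)$. By the snake lemma,
$$0\to\Cok\,u''\to\Cok\,u'\to\Cok\,u\to0$$
is exact. Hence $\Cok\,u''\in\mc C$ and $E''=(\Ker f,u'')\in\mc E$. The claim for $\rU$ is clear. By Lemma \ref{basic}(c), the displayed sequence stays exact under $\sigma$, and the pushout (\ref{push}) gives an exact sequence $0\to C\to\rV(E)\to\sigma(\Cok\,u)\to0$, natural in $E$. The claim for $\rV$ follows from the $3\times3$ lemma.

\vskip 5pt
{\it Step 2. If $\rU(E_0)$ is projective, then every $\phi:E_0\to E$ factors through every surjection $\pi:E'\to E$.}

Lift $\rU(\phi)$ along $\rU(\pi)$, and extend the lift to $\psi:E_0\to E'$. Then $\rU(\phi-\pi\psi)=0$, so $\phi-\pi\psi$ factors through some $E_P$, by Step 1 of \ref{stable}. A morphism $E_P\to E$ is just a map $P\to C$, so it factors through $\pi$.

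\vskip 5pt
{\it Step 3. The functor $\bF$ preserves triangles.}

Every $E=(X,u)$ admits a surjection $\pi:\widetilde E\to E$ with $\rU(\widetilde E)$ projective. Indeed, extend an epimorphism $\rL(Q)\to X$, with $Q$ projective, to $\mc E$, and add the morphism $E_P\to E$ given by an epimorphism $P\to C$. The object $\rV(\widetilde E)$ is also projective, since it is stably isomorphic to $\bF\rU(\widetilde E)\simeq0$.

Let $\Omega E=\Ker\,\pi$, and let $\Omega=\Sigma^{-1}$ on $\sRC$. By Step 1, we have isomorphisms $\rU(\Omega E)\simeq\Omega\rU(E)$ and $\rV(\Omega E)\simeq\Omega\rV(E)$ in $\sRC$. By Step 2, any $\phi:E'\to E$ lifts to the chosen surjections. It therefore induces a map $\Omega E'\to\Omega E$, whose images under $\rU$ and $\rV$ represent $\Omega\rU(\phi)$ and $\Omega\rV(\phi)$. Together with $\bF\rU\simeq\rV$, this gives a natural isomorphism $\bF\Omega\simeq\Omega\bF$.

Finally, let $E''$ be the kernel of the surjection $(\phi,-\pi):E'\oplus\widetilde E\to E$. By Step 1, both $\rU$ and $\rV$ preserve this pullback. So they send
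$$\Omega E\longrightarrow E''\longrightarrow E'\stackrel{\phi}{\longrightarrow}E$$
to the standard triangles ending in $\rU(\phi)$ and $\rV(\phi)$, respectively. Every morphism of $\RC$ has the form $\rU(\phi)$. Hence $\bF$ is a triangle functor, and $\bF_T$ is a triangle equivalence.\Qed

\Head{Remark}One may omit the degrees and take $\mc M=\md R\times\md S$. Then $\RC$ is the product of the module categories of the trivial extensions $R\ltimes DR$ and $S\ltimes DS$. The arguments of \ref{basic}, \ref{functor}, \ref{square} and \ref{triangle} use the grading only for the isomorphism $X^-\simeq X$. Without it we get $\bF^2(X)\simeq\Sigma(X^-)$, and $X\mapsto X^-$ is still an automorphism. So we also recover the stable triangle equivalence of trivial extensions of \cite{Wk2,CW}.

\section{\large Examples}

\Par{\bf The regular module}
\vskip 5pt

Take $T=R=S$, with $(\mc B,\mc A)=(\mathrm{proj}R,\md R)$ and $(\mc G,\mc K)=(\md R,\mathrm{inj}R)$. For $X\in\RC(R)$ we may use $u=1$. Then $\theta=d$, and (\ref{push}) shows that $\bF_T$ is isomorphic to the identity. For $X\in\RC(S)$, a special preenvelope is a degreewise embedding into injective modules, and $\bF_{DT}\simeq\Sigma$.

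\Par{\bf The image of a module}
\vskip 5pt

Let $T$ be any good Wakamatsu-tilting module. For $M\in\md R$, choose an exact sequence $0\to M\to A\stackrel{p}{\to}B\to0$ with $A\in\mc A$ and $B\in\mc B$. Since $\theta=0$, the object $\bF_T(M)$ has $\Hom_R(T,A)$ in degree $0$ and $B\otimes_RDT$ in degree $-1$, with structure map
$$\Hom_R(T,A)\otimes_SDS\simeq A\otimes_RDT\xrightarrow{\ p\otimes DT\ }B\otimes_RDT.$$
If $M\in\mc B$, then $\Hom_R(T,A)$ is projective by Lemma \ref{basic}(d). In this case the definition of $\rV$ shows that $\bF_T(M)$ is the suspension of the module $M\otimes_RDT$ placed in degree $-1$. Thus $\bF_T$ extends the equivalence $\mc B\to\mc K$ as well, up to a suspension and a shift of degree.

{\small
\begin{thebibliography}{99}

\bibitem{BB} S. Brenner and M. C. R. Butler, Generalizations of the Bernstein--Gelfand--Ponomarev reflection functors, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 103--169.

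\bibitem{Ch} X.-W. Chen, Singular equivalences of trivial extensions, arXiv:1110.5955.

\bibitem{CW} X.-W. Chen and J. Wei, Wakamatsu's equivalence revisited, arXiv:1610.09649.

\bibitem{Hp} D. Happel, Triangulated Categories in the Representation Theory of Finite Dimensional Algebras, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{HR} D. Happel and C. M. Ringel, Tilted algebras, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{Ric} J. Rickard, Derived categories and stable equivalence, J. Pure Appl. Algebra 61 (1989), 303--317.

\bibitem{TW} H. Tachikawa and T. Wakamatsu, Tilting functors and stable equivalences for selfinjective algebras, J. Algebra 109 (1987), 138--165.

\bibitem{Wk0} T. Wakamatsu, Stable equivalence between universal covers of trivial extension self-injective algebras, Tsukuba J. Math. 9 (1985), 299--316.

\bibitem{Wk1} T. Wakamatsu, On modules with trivial self-extensions, J. Algebra 114 (1988), 106--114.

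\bibitem{Wk2} T. Wakamatsu, Stable equivalence for self-injective algebras and a generalization of tilting modules, J. Algebra 134 (1990), 298--325.

\bibitem{Wei} J. Wei, Repetitive equivalences and good Wakamatsu-tilting modules, arXiv:1601.01390.

\end{thebibliography}
}

\end{document}
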